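\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\La}{L_n^{(\alpha)}(x)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Av}{Av}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Uniformity for Laguerre and Jacobi Polynomials]
{On the Galois Groups of Laguerre and Jacobi Polynomials, Uniformly in the Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a criterion for a polynomial to have large Galois group, in terms of the distances between its roots at all places of $\Q$. Combining it with the recently proved $abc$ inequality, we show that there is an absolute constant $n_0$ such that the Generalized Laguerre Polynomial $\La$ has Galois group $A_n$ or $S_n$ for every $n\ge n_0$ and every rational $\alpha\notin\{-1,\dots,-n\}$. Hence there are only finitely many exceptional pairs $(n,\alpha)$ with $n\ge5$. For the Jacobi polynomials we prove a counterpart, uniform in both parameters, which holds up to boundedly many roots and blocks of bounded size.
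\end{abstract}

\maketitle

\section{Introduction}

Since the work of Schur, the classical orthogonal polynomials have been a main source of explicit equations with large Galois group. The best understood are the Generalized Laguerre Polynomials
$$\La=\sum_{j=0}^n\binom{n+\alpha}{n-j}\frac{(-x)^j}{j!}.$$
Schur \cite{schur1}, \cite{schur2} proved that their Galois group contains $A_n$ when $\alpha=0$ or $1$. Two general results are known, each fixing one of the two variables. The first is due to Filaseta and Lam \cite{fl} for irreducibility and to Hajir \cite{h1} for the group. The second is due to Hajir and Wong \cite{hw}.

\medskip
\noindent{\bf Theorem.} {\em {\rm i)} Fix $\alpha\in\Q\setminus\Z_{<0}$. The Galois group of $\La$ contains $A_n$ for all but finitely many $n$.

{\rm ii)} Fix $n\ge5$. The Galois group of $\La$ contains $A_n$ for all but finitely many $\alpha\in\Q$.}
\medskip

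Together these statements still allow infinitely many exceptional pairs $(n,\alpha)$. Much work has gone into particular ranges, such as the Bessel polynomials, where $\alpha=-2n-1$ \cite{ft}, and the integers $0\le\alpha\le1000$ \cite{ddln}. Hajir \cite{h2} conjectured that there are no exceptions with $\alpha$ an integer below $-n$. Our first result is a bound on $n$ that does not depend on $\alpha$ at all.

\begin{theorem}\label{lag}
There is an absolute constant $n_0$ such that, for every $n\ge n_0$ and every $\alpha\in\Q\setminus\{-1,\dots,-n\}$, the polynomial $\La$ is irreducible over $\Q$ with Galois group $A_n$ or $S_n$.
\end{theorem}

The group is $A_n$ exactly when Schur's discriminant $\prod_{j=2}^nj^j(\alpha+j)^{j-1}$ is a square. Applying the Hajir--Wong theorem to each $n<n_0$, we obtain the following.

\begin{corollary}\label{fin}
There are only finitely many pairs $(n,\alpha)$, with $n\ge5$ and $\alpha\in\Q\setminus\{-1,\dots,-n\}$, for which the Galois group of $\La$ does not contain $A_n$.
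\end{corollary}

Less is known about the two-parameter family of Jacobi polynomials $P_n^{(\alpha,\beta)}$. Cullinan, Hajir and Sell \cite{chs} treated a one-parameter subfamily in fixed degree. Deng \cite{deng} recently proved the irreducibility of the Legendre polynomials, apart from the factor $x$. Nguyen-Dang \cite{nd} obtained the group $S_n$ for fixed distinct integers $\alpha,\beta\ge0$ and large $n$, and irreducibility, apart from $x$, for integers $\alpha=\beta\ge0$ up to a small multiple of $n$. For fixed rational parameters satisfying a condition on denominators, he found a factor of degree $n-O(n/\log^An)$ with symmetric Galois group. Our second result allows both parameters to have arbitrary height.

\begin{theorem}\label{jac}
There is an absolute constant $C$ with the following property. Let $n\ge C$, let $\alpha,\beta\in\Q$ have least common denominator $q$, and put $\gamma=-2n-1-\alpha-\beta$. Assume one of the following:
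\begin{enumerate}
\item[a)] $\alpha,\beta>-1$, and $\alpha,\beta$ are not both in $\frac12+\Z$;
\item[b)] none of $\alpha,\beta,\gamma$ is an integer in $[1-2n,-1]$, and $q(n+|\alpha|+|\beta|)\ge Cn$.
\end{enumerate}
Then $P_n^{(\alpha,\beta)}$ has an irreducible factor over $\Q$ of degree $N\ge n-C$. The roots of this factor fall into blocks of a common size $u\le C$, which the Galois group permutes as $A_{N/u}$ or $S_{N/u}$. If {\rm b)} holds and $\alpha,\beta,\gamma$ are distinct, one can take $u=1$.
\end{theorem}

\noindent{\bf Remarks.} 1. The exclusions in Corollary \ref{fin} are necessary. For $\alpha\in\{-1,\dots,-n\}$ the polynomial is divisible by $x$, and there are infinitely many exceptions with $n\le4$; see \cite{h1}.

\noindent 2. In Theorem \ref{jac}, the Chebyshev polynomials ($\alpha,\beta=\pm\frac12$) have abelian Galois group and must be excluded. When $\alpha=\beta$ the nonzero roots come in pairs $\pm x$, and $0$ is a root for odd $n$. So both the blocks and the leftover roots do occur. For each $n$, the inequality in b) fails for only $O(n^2)$ pairs $(\alpha,\beta)$. We do not determine when a leftover factor is present, and for their particular parameters the results of \cite{deng} and \cite{nd} are more precise than ours.

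\noindent 3. The proofs use the $abc$ inequality over $\Q$, which was proved very recently \cite{oai} and is stated in \S\ref{secabc}. A reader who wishes to wait for that work to be refereed may read our theorems as consequences of the $abc$ conjecture. It is used only in Lemma \ref{primes}(i). It is not needed when $\alpha=a/b$ with $|a|+nb\le n^2$ in Theorem \ref{lag}, nor when $q(n+|\alpha|+|\beta|)\le n^2/4$ in Theorem \ref{jac}.

\noindent 4. The constants $n_0$ and $C$ are effectively computable, though very large. Theorem \ref{jac} uses the classification of doubly transitive groups. Theorem \ref{lag} does not.

\section{A criterion for large Galois groups}

The criterion of \cite{h1} needs one prime at which the Newton polygon has a suitable slope. For parameters of large height we cannot locate any particular such prime. The criterion below instead weighs all the ramified primes together against the distances between the roots.

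Deng \cite{deng} and Nguyen-Dang \cite{nd} compare the real and $p$-adic sizes of the resultant of two hypothetical factors. Our argument is related to theirs. We use the logarithmic energy of a divisor of degree zero, as in quantitative equidistribution \cite{frl}. This applies to arbitrary sets of roots, and so gives information on point stabilizers as well as on factors.

Implied constants are absolute unless stated otherwise. The symbol $o(\cdot)$ refers to $n\to\infty$, uniformly in the parameters.

\subsection{The Crowding Index}

Let $f\in\Q[x]$ be separable of degree $n$, with set of roots $R$ and Galois group $G$. For each place $v$ of $\Q$, fix an extension of $|\cdot|_v$ to $\overline\Q$, and let $I_p\subseteq G$ be the resulting inertia group at $p$. Write $\Av$ for the average over $\sigma\in G$. The product formula says that $\sum_v\Av\log|\sigma z|_v=0$ for nonzero $z$ in the splitting field. Put
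$$\delta_\infty(x,y)=|x-y|,\qquad \delta_p(x,y)=\frac{|x-y|_p}{\max(1,|x|_p)\max(1,|y|_p)},\qquad \lambda_v=\log^+\frac1{\delta_v}.$$
The function $\delta_p$ extends to an ultrametric on the projective line, bounded by $1$. For $S\subseteq R$ and $y\in R$, let $\lambda_v(y,S)$ be the maximum of $\lambda_v(x,y)$ over $x\in S\setminus\{y\}$, or $0$ if that set is empty.

\begin{definition}
The {\em crowding index} of $f$ is the function
$$\Lambda_f(d)=\frac1n\sum_v\ \max_{|S|=d}\ \sum_{y\in R}\lambda_v(y,S).$$
A {\em cluster} at $p$ is an equivalence class $Z\subseteq R$ of the relation $\delta_p<1$ such that $\delta_p(x,y)\le p^{-1/|Z|}$ for all $x,y\in Z$.
\end{definition}

\begin{theorem}\label{ineq}
Let $S\subseteq R$ have $d$ elements, $1\le d\le n/2$. For each $p$ in a finite set of primes, let $Z_p$ be a cluster at $p$. Let $\pi_p$ be the proportion of $\sigma\in G$ for which $\sigma S$ either contains $Z_p$ or is disjoint from it. Then
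$$d\sum_p\pi_p\,(|Z_p|-1)\log p\ \le\ 2n^2\bigl(\Lambda_f(d)+1\bigr).$$
\end{theorem}

\begin{proof}
Put $\theta=d/n$. For a set $T\subseteq R$ of size $d$, let $c_x=1-\theta$ for $x\in T$ and $c_x=-\theta$ otherwise. Then $\sum c_x=0$ and $\sum c_x^2\le d$. Define
$$Q_v(T)=-\sum_{x\ne y}c_xc_y\log\delta_v(x,y).$$
By the product formula, $\sum_v\Av\log\delta_v(\sigma x,\sigma y)=-\eta_x-\eta_y$, where $\eta_x=\sum_p\Av\log^+|\sigma x|_p\ge0$. With the $c_x$ belonging to $S$, this gives
\begin{equation}\label{global}
\sum_v\Av Q_v(\sigma S)=\sum_{x\ne y}c_xc_y(\eta_x+\eta_y)=-2\sum_xc_x^2\eta_x\le0.
\end{equation}

We now bound each $Q_v(T)$ from below. If $D\subseteq R$ has $N$ elements, $s$ of them in $T$, put
$$\Phi(D)=\sum_{x,y\in D,\ x\ne y}c_xc_y=s(s-1)-2\theta s(N-1)+\theta^2N(N-1).$$
Let $e(D)$ be the number of $y\in D$ such that $D\cap T$ has an element other than $y$. Then
\begin{equation}\label{phi}
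\Phi(D)\ge-2\theta\,e(D).
\end{equation}
This is clear for $s=0$. For $s\ge1$ we have $e(D)\ge N-1$ and $\Phi(D)+2\theta(N-1)\ge(s-1-\theta(N-1))^2$. Moreover, if $s=0$ or $s=N$, then $\Phi(D)\ge\theta^2N(N-1)$, because $\theta\le\frac12$.

At a prime $p$ we have $Q_p(T)=\int_0^1\sum_D\Phi(D)\,dr/r$, where $D$ runs over the classes of the relation $\delta_p\le r$. The same integral with $e$ in place of $\Phi$ equals $\sum_y\lambda_p(y,T)$. Hence
\begin{equation}\label{finite}
Q_p(T)\ge-2\theta\sum_y\lambda_p(y,T).
\end{equation}
The cluster $Z_p$ is one of the classes when $p^{-1/|Z_p|}\le r<1$. So if $T$ contains $Z_p$ or is disjoint from it, we may add $\theta^2(|Z_p|-1)\log p$ to the right side of \eqref{finite}.

At the infinite place, integrate over the discs $B$ with center $z\in\mathbb C$ and diameter $r$, against the measure $(4/\pi r^2)\,d\mathrm{Area}(z)\,dr/r$. For fixed $r$, the centers for which $B$ contains both $x$ and $y$ have normalized area $\psi(|x-y|/r)$. Here $\psi(t)=0$ for $t\ge1$, and $1-4t/\pi\le\psi(t)\le1$. Therefore, as $\rho\to\infty$,
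$$\int_{r\le\rho}\Phi(B\cap R)+(\log\rho+\kappa)\sum_xc_x^2\ \longrightarrow\ Q_\infty(T),\qquad \kappa=\int_0^1\frac{\psi(t)-1}{t}\,dt>-2.$$
Since $\Phi(D)\ge-\sum_{x\in D}c_x^2$, the range $1<r\le\rho$ contributes at least $-\log\rho\sum c_x^2$ to the integral. By \eqref{phi}, the range $r\le1$ contributes at least $-2\theta\sum_y\lambda_\infty(y,T)$. Thus
$$Q_\infty(T)\ge-2d-2\theta\sum_y\lambda_\infty(y,T).$$
Inserting these bounds in \eqref{global} gives $\theta^2\sum_p\pi_p(|Z_p|-1)\log p\le2d\Lambda_f(d)+2d$.
\end{proof}

\subsection{From Clusters to the Galois Group}

\begin{lemma}\label{group}
Let $\eps>0$, and let $m$ be large in terms of $\eps$. Suppose that a doubly transitive group of degree $m$ has an element $\tau$ of order at least $\eps m$ with at least $\eps m$ fixed points. Then the group contains $A_m$.
\end{lemma}

\begin{proof}
Suppose not. By the classification \cite[\S\S7.3--7.4]{cameron}, the group is one of the following:
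\begin{enumerate}
\item[i)] a group of affine maps of a vector space over a prime field;
\item[ii)] $\mathrm{Sp}_{2e}(2)$, acting on one of its two orbits in an affine space of quadratic forms;
\item[iii)] a subgroup of $\mathrm{P\Gamma L}_e(r)$ containing $\mathrm{PSL}_e(r)$, acting on projective space;
\item[iv)] a group with unitary, Suzuki or Ree socle over $\F_r$, with $m\le r^3+1$.
\end{enumerate}
In i) and ii), the set acted on is at least a quarter of the affine space. The fixed points of $\tau$ in that space form a proper affine subspace of bounded index. So the size of the field and the codimension are both bounded.

In iii) and iv), the proportion of points fixed by a nonidentity element tends to $0$ uniformly as $r\to\infty$ \cite{ls}. So $r$ is bounded, which rules out iv). In iii), a bounded power of $\tau$ is induced by a linear map, and one of its at most $r-1$ eigenspaces has bounded codimension.

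A linear map with an eigenspace of bounded codimension has a minimal polynomial of bounded degree. Over a field of bounded size it therefore has bounded order. So $\tau$ has bounded order in every case, a contradiction.
\end{proof}

Call a prime $p>n$ {\em $\eps$-good} if $I_p$ fixes at least $\eps n$ roots and is transitive on a cluster $Z_p$ with $|Z_p|\ge\eps n$. Since $p\nmid|G|$, the group $I_p$ is then cyclic.

\begin{theorem}\label{crit}
Let $\eps>0$ and $h\ge1$. Suppose that
$$\sum_{p\ \eps\text{-good}}\log p\ge\eps nh,\qquad \Lambda_f(d)\le\eps^{-1}(h+\log d)\quad(1\le d\le n/2).$$
There is a constant $C_1$, depending only on $\eps$, such that if $n$ is large in terms of $\eps$, then $G$ has an orbit $O$ with $|O|\ge n-C_1$. This orbit has a system of blocks of size $u\le C_1$ on which $G$ induces the alternating or symmetric group.
\end{theorem}

\begin{proof}
Let $|S|=d\le n/2$, and suppose that $\pi_p\ge\eps/2$ for every good $p$. Theorem \ref{ineq} gives $dh\ll_\eps h+\log d$, so $d\le C_1$ for a suitable $C_1$.

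If $S$ is $G$-stable, then $\pi_p=1$. So every $G$-stable set has at most $C_1$ or at least $n-C_1$ elements. It follows that there is an orbit $O$ with $|O|\ge n-C_1$.

Next let $x\in O$, and let $S$ be stable under the stabilizer $G_x$. Then $\sigma S$ is $I_p$-stable whenever $I_p$ fixes $\sigma x$. Hence $\pi_p\ge(\eps n-C_1)/n\ge\eps/2$. As before, $G_x$ has an orbit $O_x$ with at least $n-C_1$ elements, and it lies in $O$.

Put $B_x=O\setminus O_x$, so that $x\in B_x$ and $\sigma B_x=B_{\sigma x}$. The set $\bigcup_{y\in B_x}B_y$ is $G_x$-stable and has at most $C_1^2$ elements, so it misses $O_x$. Thus $B_y=B_x$ for all $y\in B_x$. The sets $B_x$ are therefore blocks of a common size $u\le C_1$, and $G$ is doubly transitive on the $m=|O|/u$ blocks.

For a good $p$ we have $Z_p\subseteq O$. A generator of $I_p$ fixes at least $\eps m/2$ blocks and has a cycle of at least $\eps m$ blocks. Lemma \ref{group} completes the proof.
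\end{proof}

\subsection{Distances from Taylor Coefficients}

The next lemma will bound the crowding index for solutions of second order differential equations. Put $\kappa_p=(\log p)/(p-1)$ for $p\le n$, and $\kappa_p=0$ for $p>n$.

\begin{lemma}\label{taylor}
Fix a place $v$, a root $x$ of $f$, and an algebraic number $\rho\ne0$. Put
$$\xi_i=\rho^{i-1}f^{(i)}(x)/f'(x),\qquad \mu(y)=\log^+|\rho/(x-y)|_v.$$
Let $Y\subseteq R\setminus\{x\}$ have $k\ge1$ elements.
\begin{enumerate}
\item[a)] If $v=p$, $M\ge1$ and $|\xi_{i+1}|_p\le M^i$ for all $i$, then $\mu(y)\le\log M+\kappa_p$ for all $y\in Y$.
\item[b)] If $v=p$ and $|\xi_i/i!|_p\le i$ for all $i\ge1$, then $\sum_Y\mu(y)\le\log(k+1)$.
\item[c)] If $v=\infty$, $M\ge n$ and $|\xi_{i+1}|\le M^i$ for all $i$, then $\sum_Y\mu(y)\le k\log(eM/k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $t_y=(y-x)/\rho$, for $y\in R\setminus\{x\}$, are the roots of the polynomial $\sum_{i<n}\xi_{i+1}t^i/(i+1)!$, whose constant term is $1$. Part a) follows from its Newton polygon, since $\ord_p((i+1)!)\le i/(p-1)$.

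The sum of the $k$ largest values of $\log|1/t_y|_p$, as a function of $k$, is the least concave majorant of $\log|\xi_{k+1}/(k+1)!|_p$. This gives b), because $\log(k+1)$ is concave and increasing.

In c) the polynomial is bounded by $e^{M|t|}$. Jensen's formula gives $\sum_Y\log^+(r/|t_y|)\le Mr$, and we take $r=k/M\le1$.
\end{proof}

\section{Simple prime divisors of the numbers $\alpha+j$}\label{secabc}

We use the following theorem of OpenAI \cite[Theorem A]{oai}, which we quote from \cite[Theorem 3.1]{pn}.

\medskip
\noindent{\bf Theorem.} (The $abc$ inequality) {\em For each $\eps>0$ there is an effectively computable $K_\eps$ such that coprime positive integers with $a+b=c$ satisfy $c\le\max\{K_\eps,\rad(abc)^{1+\eps}\}$.}
\medskip

By the argument of Elkies \cite{elkies} and Langevin, it implies the following; see \cite[Theorem 5]{granville}. If $H\in\Z[s,t]$ is a form of degree $K$ without repeated factors, and $s,t$ are coprime integers with $H(s,t)\ne0$, then
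\begin{equation}\label{forms}
\rad H(s,t)\gg_H\max(|s|,|t|)^{K-3}.
\end{equation}

Let $\alpha=a/b\notin\{-1,\dots,-n\}$ be in lowest terms, with $b\ge1$. Put
$$X=|a|+nb,\qquad \ell=\log(X/n)\ge\log b,$$
$$e_p=\max_{1\le j\le n}\ord_p(a+jb),\qquad E=\sum_p\max(0,e_p-1)\log p.$$
For $a+jb\ne0$, let $w_j$ be the sum of $\log p$ over the primes $p>n$ dividing $a+jb$. Let $w_j'$ be the corresponding sum over those dividing it exactly once. A prime $p>n$ divides at most one of the numbers $a+jb$ with $1\le j\le n$.

We need three elementary estimates:
\begin{gather}
\sum_{j=1}^n\log|a+jb|\ge(n-1)\log X-O(n),\label{size}\\
\ord_p\prod_{j=1}^n(a+jb)\le\frac n{p-1}+e_p,\qquad\quad \sum_{p\mid m}\frac{\log p}{p-1}\le\log\log 9m+O(1).\label{small}
\end{gather}
Those in \eqref{small} are standard. For \eqref{size}, if $|\alpha|\ge2n$ then each $|a+jb|$ is at least $X/3$. Otherwise $X\le3nb$, and the $i$th smallest of the integers $|a+jb|$ is at least $\max(1,(i-1)b/2)$.

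\begin{lemma}\label{primes}
{\rm (i)} We have $E=o(n\ell)+O(n)$.

{\rm (ii)} If $J\subseteq[1,2n]$ is an arithmetic progression of difference $u$ on which $a+jb\ne0$, then
$$\sum_{j\in J}w_j\le|J|\,\ell+O(n\log\log9ub).$$

{\rm (iii)} If $J\subseteq[1,n]$ is an interval of integers, then
$$\sum_{j\in J}w_j'=|J|\,\ell+o(n\ell)+O(n\log\log9b).$$
\end{lemma}

\begin{proof}
(i) If $X\le n^2$, only the primes $p\le n$ contribute to $E$, each at most $\log X$. So $E=O(n)$.

Suppose $X>n^2$, so that $\log X\le2\ell$. We have $E\le\sum_j\log(|a+jb|/\rad(a+jb))$. Apply \eqref{forms} to $\prod_{i=1}^K(s+it)$ at $(s,t)=(a+j_0b,b)$. It shows that any $K$ consecutive terms of this sum total at most $3\log X+O_K(1)$. Hence $E\le(3n/K+K)\log X+O_K(n)$ for every fixed $K$, and so $E=o(n\log X)$.

(ii) Each prime $p\le n$ not dividing $ub$ divides $a+jb$ for at least $|J|/p-1$ values of $j\in J$. Thus
$$\sum_Jw_j\le|J|\log2X-\sum_{p\le n,\ p\nmid ub}(|J|/p-1)\log p.$$
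Now use \eqref{small} and the estimates of Mertens and Chebyshev.

(iii) By \eqref{small}, the primes $p\le n$, together with the primes $p>n$ having $e_p\ge2$, contribute at most $n\log n+O(n)+2E$ to the sum in \eqref{size}. So $\sum_{j=1}^nw_j'\ge n\ell-o(n\ell)-O(n)$. Apply (ii) to $J$ and to the intervals complementary to it.
\end{proof}

\section{Proof of Theorem \ref{lag}}

Keep the notation of \S\ref{secabc}, and put
$$f(x)=f_n(x)=(-1)^nn!\La=\sum_{i=0}^n(-1)^{n-i}\binom ni(\alpha+i+1)\cdots(\alpha+n)\,x^i.$$
We recall three identities, which follow from \cite[\S5.1]{szego}:
\begin{gather}
xf^{(k+2)}+(\alpha+k+1-x)f^{(k+1)}+(n-k)f^{(k)}=0,\label{lode}\\
xf_n'=nf_n+n(n+\alpha)f_{n-1},\label{lder}\\
f_{k+1}=(x-\alpha-2k-1)f_k-k(\alpha+k)f_{k-1}.\label{lrec}
\end{gather}
Since $f(0)\ne0$, equation \eqref{lode} shows that $f$ is separable.

By \eqref{lrec}, $f$ is the characteristic polynomial of the symmetric tridiagonal matrix with diagonal entries $\alpha+2k+1$ $(0\le k<n)$ and off-diagonal entries $\sqrt{k(\alpha+k)}$ $(1\le k<n)$. Let $g$ be the characteristic polynomial of the submatrix obtained by deleting the first row and column. Bounding eigenvalues by row norms, we see that every root $x$ of $f$ or $g$ satisfies
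\begin{equation}\label{roots}
|x-\alpha|_v\le r_v,\qquad\text{where}\quad r_\infty=4\sqrt{n(n+|\alpha|)},\quad r_p=|b|_p^{-1/2}.
\end{equation}
In particular $|x|_v\le M_v$, where $M_\infty=5(n+|\alpha|)$ and $M_p=|b|_p^{-1}$. Note that $\prod r_v=4\sqrt{nX}$ and $\prod M_v=5X$.

\begin{lemma}\label{lcrowd}
We have $\Lambda_f(d)\ll\log X$ for all $d$. If $p\nmid b$ and a root $x$ of $f$ is a $p$-adic unit, then $f'(x)$ is also a unit.
\end{lemma}

\begin{proof}
Apply Lemma \ref{taylor} at a root $y$, with $\rho=y$. By \eqref{lode},
$$\xi_0=0,\qquad \xi_1=1,\qquad \xi_{k+2}=-(\alpha+k+1-y)\xi_{k+1}-(n-k)y\,\xi_k.$$
So $|\xi_{i+1}|_p\le M_p^i$ and $|\xi_{i+1}|\le(3M_\infty)^i$. For every other root $x$, parts a) and c) give
$$\lambda_p(x,y)\le\log^+|1/y|_p+3\log M_p+\kappa_p,\qquad \lambda_\infty(x,y)\le\log^+|1/y|+\log(3eM_\infty).$$
The first claim follows, since $\sum_{v,y}\log^+|1/y|_v=\sum_{v,y}\log^+|y|_v\le n\log5X$ and $\sum_p\kappa_p\ll\log n$.

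For the second, let $r<p$ be the remainder of $n$ modulo $p$. Comparing coefficients shows that $f\equiv x^{n-r}f_r\pmod p$. If $f_r$ had a nonzero double root in $\overline\F_p$, then \eqref{lode} for $f_r$ would force $f_r^{(r)}=r!$ to vanish modulo $p$.
\end{proof}

\begin{lemma}\label{nosmall}
For large $n$, every root of $f$ has degree greater than $n^{1/8}$ over $\Q$.
\end{lemma}

\begin{proof}
The Desnanot--Jacobi identity for the tridiagonal matrix gives $f_{n-1}g\equiv\prod_{k=1}^{n-1}k(\alpha+k)\pmod f$. With \eqref{lder}, it shows that every root $x$ of $f$ satisfies
\begin{equation}\label{cas}
xf'(x)g(x)=D/b^n,\qquad\text{where}\quad D=n!\prod_{j=1}^n(a+jb).
\end{equation}
This is the Laguerre analogue of the Wronskian identity used in \cite{deng} and \cite{nd}.

Suppose that $x$ has degree $d\le n^{1/8}$. Let $\mathcal Q$ be the set of primes dividing $b$ or the norm of the nonzero algebraic integer $bx$. Then $\sum_{p\in\mathcal Q}\log p\le2d\log5X$.

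For $p\notin\mathcal Q$, every conjugate of $x$ is a unit at $p$. By Lemma \ref{lcrowd} and \eqref{cas}, we have $|\sigma g(x)|_p=|D|_p$ for all $\sigma$. At the other places, \eqref{roots} gives $|\sigma g(x)|_p\le r_p^{n-1}$ and $|\sigma g(x)|\le(2r_\infty)^{n-1}$. The product formula for $g(x)\ne0$ therefore yields
$$\sum_{p\notin\mathcal Q}\ord_p(D)\log p\le\frac n2\log(nX)+O(n).$$
On the other hand, \eqref{small} and Lemma \ref{primes}(i) give
\begin{align*}
\sum_{p\in\mathcal Q}\ord_p(D)\log p&\le2n\sum_{p\in\mathcal Q}\frac{\log p}{p-1}+\sum_{p\in\mathcal Q}\log p+E\\
&\le2n\log d+o(n\log X).
\end{align*}
By \eqref{size}, $\log|D|\ge n\log(nX)-o(n\log X)$. Together these estimates give $\frac12\log(nX)\le2\log d+o(\log X)$. This is false for large $n$, since $2\log d\le\frac14\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lag}]
Let $n$ be large. If $f$ is reducible, let $S$ be the set of roots of an irreducible factor of degree $d\le n/2$. By Lemma \ref{nosmall}, $d>n^{1/8}$.

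\smallskip
{\em Case 1: $X<n^{3/2}$.} Let $p$ be a prime with $n/2<p\le n$. Then $p\nmid b$ and $p^2>X$. Let $e\in[1,p]$ be the index with $p\mid a+eb$. The binomial coefficient $\binom ni$ has valuation $1$ for $n-p<i<p$, and valuation $0$ otherwise. So the Newton polygon of $f$ at $p$ passes through the vertices
$$(0,1),\ (p,0)\quad\text{if }e>n-p,\qquad\qquad (0,2),\ (e,1),\ (e+p,0)\quad\text{if }e\le n-p,$$
and is horizontal after that. The roots of positive valuation form a cluster $Z_p$ with $|Z_p|\ge p$. They are the roots of an irreducible factor over $\Q_p$ of degree $p$, together in the second case with one of degree $e$.

Suppose $S$ exists. Taking $p$ as large as possible, we get $d\le n-p=o(n/\log n)$, by the prime number theorem with its classical error term. The set $S$ is disjoint from $Z_p$ unless $e\le d$. Each number $a+eb$ has at most one prime factor exceeding $n/2$, so this exception concerns at most $d$ primes. Apply Theorem \ref{ineq} to the other primes in $(n/2,n]$. With Lemma \ref{lcrowd}, it gives $dn^2\ll n^2\log n$, contradicting $d>n^{1/8}$.

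So $f$ is irreducible. For a prime $p$ with $n/2<p<n-2$, the Newton polygon has the slope $-1/p$. Hence $G$ contains a $p$-cycle, and $G\supseteq A_n$ by Jordan's theorem. This last step is the criterion of \cite[\S2]{h1}.

\smallskip
{\em Case 2: $X\ge n^{3/2}$.} Now $\ell\ge\frac13\log X$. The error terms in Lemma \ref{primes} are therefore $o(n\ell)$, provided $u\le n$.

Let $p>n$ divide $a+jb$ exactly once, where $1\le j\le n$. The coefficient of $x^i$ in $f$ has valuation $1$ for $i<j$, and valuation $0$ for $i\ge j$. Thus $j$ roots have valuation $1/j$. They form a cluster $Z_p$ on which $I_p$ is transitive. The other roots are units, and by Lemma \ref{lcrowd} they are distinct modulo $p$, so $I_p$ fixes them. Hence $I_p$ is generated by a $j$-cycle.

Suppose $S$ exists. Then $\pi_p=1$ for all these primes. By Lemma \ref{primes}(iii), those with $j>n/2$ satisfy $\sum(|Z_p|-1)\log p\gg n^2\log X$. Theorem \ref{ineq} gives $d\ll1$, a contradiction. So $G$ is transitive.

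Suppose that $G$ preserves blocks of size $u$, with $2\le u\le n/2$. Take a $j$-cycle in $G$ with $j>n/2$. A block meeting its support contains no fixed point, since otherwise the block would be stable under the cycle and would contain the whole support. So $u\mid j$. By Lemma \ref{primes},
$$\frac{n\ell}2-o(n\ell)\le\sum_{n/2<j\le n}w_j'\le\sum_{n/2<j\le n,\ u\mid j}w_j\le\frac{n\ell}4+o(n\ell),$$
which is impossible. Thus $G$ is primitive. By Lemma \ref{primes}(iii), it also contains a $j$-cycle with $n/4<j<n/2$. By Marggraf's theorem \cite[Theorem 13.5]{wielandt}, a primitive group containing a cycle of length strictly between $1$ and $n/2$ contains $A_n$.
\end{proof}

\section{Proof of Theorem \ref{jac}}

Either hypothesis of the theorem implies that none of $\alpha,\beta,\gamma$ is an integer in $[1-2n,-1]$. Put
$$A=n+|\alpha|+|\beta|,\qquad h=1+\log(qA/n).$$
We work with
$$F(x)=P_n^{(\alpha,\beta)}(1-2x)=\sum_{k=0}^n\binom{n+\alpha}{n-k}\binom{n+\gamma}kx^k.$$
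Interchanging $\alpha$ and $\beta$ replaces $F(x)$ by $(-1)^nF(1-x)$. The polynomial $F$ has degree $n$ and does not vanish at $0$ or $1$. Differentiating the Jacobi equation \cite[\S4.2]{szego} gives
\begin{equation}\label{jode}
\begin{split}
x(1-x)F^{(k+2)}&+\bigl(\alpha+k+1-(\alpha+\beta+2k+2)x\bigr)F^{(k+1)}\\
&+(n-k)(n+k+\alpha+\beta+1)F^{(k)}=0.
\end{split}
\end{equation}
In particular $F$ is separable. We shall verify the hypotheses of Theorem \ref{crit} with an absolute $\eps$.

\begin{lemma}\label{jcrowd}
We have $\Lambda_F(d)\ll h+\log d$ for $1\le d\le n/2$.
\end{lemma}

\begin{proof}
Fix a place $v$. For a root $x$, let $\rho(x)$ be whichever of $x$ and $1-x$ is smaller at $v$, and let $\rho'(x)$ be the other. Then $|\rho'(x)|_p=\max(1,|x|_p)$ and $|\rho'(x)|_\infty\ge\max(\frac12,|x|)$. Put
$$\mu_v(x,y)=\log^+\Bigl|\frac{\rho(x)}{x-y}\Bigr|_v,\qquad m_v(y)=\log^+|y|_v+\log^+\Bigl|\frac1y\Bigr|_v+\log^+\Bigl|\frac1{1-y}\Bigr|_v,$$
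adding $\log2$ to $m_v(y)$ when $v=\infty$. We claim that
\begin{equation}\label{split}
\lambda_v(x,y)\le m_v(y)+\mu_v(x,y).
\end{equation}
At infinity this follows from $|\rho(y)|\le|\rho(x)|+|x-y|$. At a prime $p$, the $\delta_p$-distance from $y$ to $\{0,1,\infty\}$ is $e^{-m_p(y)}=|\rho(y)|_p/\max(1,|y|_p)^2$. If $\delta_p(x,y)$ is at least this large, \eqref{split} is clear. Otherwise $x$ and $y$ have the same distances to $0$, $1$ and $\infty$, and \eqref{split} is an equality.

The polynomial $q^{2n}F$ has integer coefficients. The sum of their absolute values is at most $q^{2n}(3A)^n/n!$, and this bounds its Mahler measure. Hence $\sum_{v,y}\log^+|y|_v\ll nh$. By the product formula, $\sum_{v,y}m_v(y)\ll nh$ as well.

Now let $|S|=d$. Assign each root $y$ to an $x\in S\setminus\{y\}$ attaining $\lambda_v(y,S)$, when there is one. Let $k_x$ be the number of roots assigned to $x$, so that $\sum k_x\le n$. It remains to bound the sum $\Sigma_v$ of $\mu_v(x,y)$ over the assigned pairs.

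We use Lemma \ref{taylor} with $\rho=\rho(x)$. Since $x(1-x)=\rho\rho'$, induction with \eqref{jode} gives
\begin{equation}\label{jxi}
|\xi_{i+1}|_p\le|q|_p^{-i},\qquad|\xi_{i+1}|\le(5A)^i.
\end{equation}
By part c) and concavity, $\Sigma_\infty\le n\log(5eAd/n)\ll n(h+\log d)$. By part a) and Mertens' estimate, the primes with $p\mid q$ or $p>n/d$ contribute at most $n(2\log q+\log d+O(1))$ in all.

For the remaining primes we use the bound of Dwork and Robba \cite{dr}, whose proof is short in this case. Write $\phi^{[k]}=\phi^{(k)}/k!$, and use $z$ for the variable. Every solution $\phi$ of the Jacobi equation satisfies $\phi^{[k]}=A_k\phi+B_k\phi'$, with rational functions $A_k,B_k$ independent of $\phi$. By \eqref{jode}, $(z(1-z))^{k-1}B_k$ is a polynomial of degree less than $k$. A second solution is $F\int V$, where $V=z^{-\alpha-1}(1-z)^{-\beta-1}F^{-2}$. Eliminating $A_k$ between the two solutions gives
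$$B_k=\sum_{i=1}^k\frac1i\cdot\frac{F^{[k-i]}}F\cdot\frac{V^{[i-1]}}V.$$
Let $p\nmid q$. Up to constants, $F$ and $V$ are products of factors $(z-c)^e$ with $e\in\Z_p$. For any such product $\phi$,
$$\sum_i\frac{\phi^{[i]}}\phi\,t^i=\prod\Bigl(1+\frac t{z-c}\Bigr)^e,$$
so each $\phi^{[i]}/\phi$ has $p$-adic Gauss norm at most $1$. Thus $B_k$ has Gauss norm at most $k$. It follows that $|(\rho\rho')^{k-1}B_k(x)|_p\le k|\rho'|_p^{k-1}$, that is, $|\xi_k/k!|_p\le k$. Part b) of Lemma \ref{taylor} now gives
$$\Sigma_p\le\sum_{x\in S}\log(k_x+1)\le d\log(n/d+1).$$
By Chebyshev's estimate, the sum of this over $p\le n/d$ is $O(n)$.
\end{proof}

Write $(\alpha_1,\alpha_2,\alpha_3)=(\alpha,\beta,\gamma)$, with denominators $q_1,q_2,q_3$. For a prime $p>n$ not dividing $q$, let $j_i$ be the index $j\in[1,n]$ with $p\mid\alpha_i+j$. Put $j_i=0$ if there is none. Since $\alpha_1+\alpha_2+\alpha_3=-2n-1$, we have the following rule:
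\begin{equation}\label{rule}
\text{if $j+k+l=2n+1$ and $p$ divides two of $\alpha_1+j$, $\alpha_2+k$, $\alpha_3+l$, it divides all three.}
\end{equation}

\begin{lemma}\label{local}
Suppose that $j_1+j_2+j_3\le n$, and that $\ord_p(\alpha_i+j_i)=1$ whenever $j_i\ne0$. Then exactly $j_1$, $j_2$, $j_3$ roots of $F$ reduce to $0$, $1$, $\infty$ respectively. Each of these three sets, if nonempty, is a cluster and an orbit of $I_p$. All other roots are fixed by $I_p$.
\end{lemma}

\begin{proof}
The coefficient of $x^k$ has valuation $0$ for $j_1\le k\le n-j_3$, and valuation $1$ otherwise. So $j_1$ roots have valuation $1/j_1$, and $j_3$ roots have valuation $-1/j_3$. This gives the assertions at $0$ and $\infty$. Those at $1$ follow by symmetry. The other roots are distinct modulo $p$, by \eqref{jxi} and Lemma \ref{taylor} a).
\end{proof}

In particular, such a prime is $\eps$-good if $\max j_i\ge\eps n$ and $\sum j_i\le(1-\eps)n$. The main difficulty in finding good primes is that a prime with $j_1+j_2+j_3=2n+1$ may be unramified. The weight $\omega$ below is chosen to vanish in total on such triples.

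\begin{proof}[Proof of Theorem \ref{jac}]
{\em Step 1: good primes when $h$ is large.} In this step and the next, $o(\cdot)$ refers to $n$ and $h$ both tending to infinity. Let $\ell_i$, $w_{i,j}$, $w'_{i,j}$ be the quantities of \S\ref{secabc} for $\alpha_i$, and put $\ell=\ell_1+\ell_2+\ell_3$. Then $h-1\le\ell\ll h$. Define $\omega(j)=(2n+1-3j)/3n$ for $1\le j\le n$, and $\omega(0)=0$. By Lemma \ref{primes}(iii) and partial summation,
$$W=\sum_{i=1}^3\sum_{j=1}^n\omega(j)w'_{i,j}=\frac{n\ell}6+o(n\ell).$$
Write $W=\sum_pW_p\log p$, where $|W_p|\le2$. Take $\eps=10^{-3}$, and discard the following primes:
\begin{enumerate}
\item[i)] those with $p\le2n$, or $p\mid q$, or $p^2\mid\alpha_i+j$ for some $i$ and some $1\le j\le n$;
\item[ii)] those dividing some $\alpha_i+j$ with $1\le j<\eps n$ or $n<j\le(1+\eps)n+1$.
\end{enumerate}
By Lemma \ref{primes}, the sum of $\log p$ is $o(n\ell)$ over the first set, and at most $2\eps n\ell+o(n\ell)$ over the second. For the remaining primes, $W_p=\sum_i\omega(j_i)$. Let $\mathcal G$ be the set of remaining primes with $W_p>0$, and put $\omega^+=\max(\omega,0)$. Since $\frac16-4\eps>0.162$, we have
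\begin{equation}\label{mass}
\sum_{p\in\mathcal G}\ \sum_{i=1}^3\omega^+(j_i)\log p\ge0.162\,n\ell
\end{equation}
once $n$ and $h$ exceed an absolute constant $h_0$.

Let $p\in\mathcal G$. If all three indices were nonzero, their sum would be congruent to $2n+1$ modulo $p>2n$. It would then equal $2n+1$, giving $W_p=0$. If two are nonzero, say $j$ and $k$, then \eqref{rule} and ii) give $2n+1-j-k>(1+\eps)n+1$, so $j+k<(1-\eps)n$. If only one is nonzero, it is less than $(2n+1)/3$, because $W_p>0$. In both cases each nonzero index is at least $\eps n$.

Thus every prime of $\mathcal G$ is $\eps$-good, and \eqref{mass} gives $\sum_{p\in\mathcal G}\log p\gg nh$. By Lemma \ref{jcrowd}, Theorem \ref{crit} applies whenever $h\ge h_0$ and $n$ is large. It yields an orbit $O$ and blocks of size $u\le C_1$, with $C_1$ absolute.

\smallskip
{\em Step 2: the blocks are trivial when $h$ is large and the $\alpha_i$ are distinct.} Suppose $u\ge2$. For $p\in\mathcal G$, a generator $\tau$ of $I_p$ has one or two nontrivial cycles. Their lengths exceed $C_1$, so they lie in $O$, and a block meeting one of them contains no fixed point of $\tau$.

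If no block meets two cycles, then $u$ divides every $j_i$. Otherwise some block meets the cycles of lengths $j_i$ and $j_{i'}$ in $u'$ and $u''$ points, with $u',u''\ge1$ and $u'+u''=u$. If this block has $t$ distinct translates under $\tau$, then $j_i=tu'$ and $j_{i'}=tu''$. Hence
$$p\mid u''\alpha_i-u'\alpha_{i'}.$$
There are $O(1)$ numbers of this form. The primes dividing a nonzero one contribute $O(h+\log n)=o(n\ell)$ to \eqref{mass}, and we ignore them.

By Lemma \ref{primes}(ii) and partial summation, for each bounded $m$,
\begin{equation}\label{prog}
\sum_{j\le n,\ m\mid j}\omega^+(j)\,w_{i,j}\le\frac{2}{9m}\,n\ell_i+o(n\ell).
\end{equation}
If there is no relation $u''\alpha_i=u'\alpha_{i'}$, all the indices are multiples of $u$. The left side of \eqref{mass} is then at most $n\ell/9+o(n\ell)$, a contradiction.

So there is such a relation, and there is only one. Indeed, two relations for the same pair would give $\alpha_i=\alpha_{i'}=0$. Relations for two different pairs would put the three parameters in one of finitely many positive proportions, and since their sum is $-2n-1$, this would make $h$ bounded.

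As the parameters are distinct, we may assume $u'<u''$. Then $u''\ge2$ and $u\ge3$. The relation also shows that each $\ell_k$ equals $\ell/3+O(1)$. The index $j_{i'}$ is a multiple of $u$ or of $u''$, and the third index is a multiple of $u$. By \eqref{prog}, the left side of \eqref{mass} is at most
$$\frac29\cdot\frac{n\ell}3\Bigl(1+\Bigl(\frac12+\frac13\Bigr)+\frac13\Bigr)+o(n\ell)=\frac{13}{81}\,n\ell+o(n\ell).$$
Since $13/81<0.161$, this is again a contradiction. Hence $u=1$. This proves the theorem under b), and also under a) when $h\ge h_0$.

\smallskip
{\em Step 3: hypothesis {\rm a)} with $h<h_0$.} Now $q$ and $A/n$ are bounded. For large $n$, a prime $p>n$ does not divide $q$, and $p^2$ divides none of the numbers $\alpha_i+j$ with $1\le j\le n$. It suffices to find $\gg n/\log n$ primes $p>n$ with
\begin{equation}\label{want}
\max j_i\ge n/4,\qquad j_1+j_2+j_3\le0.99n+1.
\end{equation}
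They will come from the prime number theorem for progressions of bounded modulus. Since $q_1$ and $q_2$ are not both $2$, we may assume by symmetry that $q_1\ge q_2$ and that either $q_2=1$ or $q_1\ge3$.

Suppose $q_2=1$. Take the primes $p=-q_3(\gamma+l)$ with $n/4\le l\le n/2$. They exceed $n$, and $j_3=l$. If $j_1$ or $j_2$ were nonzero, \eqref{rule} would give $j,k\ge1$ with $j+k+l=2n+1$ and $p\mid\beta+k$. But $\beta+k$ is an integer, and
$$0<\beta+k<(\alpha+j)+(\beta+k)=-(\gamma+l)\le p.$$
So $j_1=j_2=0$, and \eqref{want} holds.

Suppose $q_1\ge3$. Fix a reduced class modulo $q$ that is congruent to $q_1\alpha$ modulo $q_1$. We consider the primes $p=q_1(\alpha+j)$ in this class. The integers $k$ with $p\mid\beta+k$ are the values
$$k_t(j)=tq_1(\alpha+j)-\beta,$$
where $t$ runs over a coset of $\Z$ in $q_2^{-1}\Z$ depending only on the class. Regard the $k_t$ as functions of a real variable $j$.

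We claim that there is a $j^*\in[0.4n,0.84n]$ such that no $k_t(j^*)$ lies in the open interval $(0.98n-j^*,\,1.02n)$. If $j^*=0.4n$ fails, then some $k_t(0.4n)$ lies in $(0.58n,1.02n)$. This forces $t>0$, so $k_t$ has slope $tq_1\ge q_1/q_2\ge1$. It therefore reaches the value $1.02n$ at some $j^*\in(0.4n,0.84n)$. At that point
$$k_{t-1}(j^*)\le1.02n-3(j^*-1)\le0.98n-j^*,$$
which proves the claim.

The functions $k_t$ that take a value in $[0,2n]$ on the interval $[0.4n,n]$ have bounded slopes. So there is an absolute $c\in(0,0.01)$ such that, for $j^*\le j\le j^*+cn$, no $k_t(j)$ lies in $[0.99n-j,\,1.01n]$.

Let $p$ be a prime of our class with $j$ in this range. Then $j_1=j$ and $p>1.1n$. If $j_2\ne0$, then $j_2$ is one of the $k_t(j)$, so $j_1+j_2<0.99n$. If $j_3\ne0$, then by \eqref{rule} the number $2n+1-j_1-j_3$ is one of the $k_t(j)$. It is at least $n+1-j$, so it exceeds $1.01n$, and $j_1+j_3<0.99n+1$. If both are nonzero, then $j_1+j_2+j_3$ is less than $2n+1$ and congruent to it modulo $p$, so it is at most $2n+1-p<0.9n+1$.

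Thus \eqref{want} holds in every case, and these primes are $10^{-3}$-good by Lemma \ref{local}. Lemma \ref{jcrowd} and Theorem \ref{crit} complete the proof.
\end{proof}

\end{document}
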